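\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{dfn}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gmu}{\boldsymbol{\mu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sdec}{\operatorname{Sdec}}
\newcommand{\gSL}{\operatorname{\mathbf{SL}}}

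\title[Minimal presentations of the $K$-theory of versal flags]
{Minimal presentations of the $K$-theory of versal and twisted flags}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $X$ be the versal flag variety of a split semisimple group $G$ of rank $n$. Baek, Devyatov and Zainoulline found defining relations for the ring $K_0(X)$ when $G=G^{sc}/\gmu_2$ has type ${\rm A}$ or ${\rm C}$. We give explicit relations for every $G$ and determine exactly how many are needed. The answer is $n+\delta(G)$, where $\delta(G)$ is a combinatorial invariant of the indices of the Tits algebras. For simple $G$ it equals $n+\binom{q-1}{2}$, where $q$ is the largest prime power dividing the order of the fundamental group, and we write down a list of this length. The presentation and the count extend to all complete flag varieties of inner type. In particular, we decide when their Grothendieck rings are complete intersections.
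\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a split semisimple group of rank $n$ over a field, with a split maximal torus $T$, a Borel subgroup $B\supset T$ and Weyl group $W$. The quotient $X$ of a versal $G$-torsor by $B$ is called the \emph{versal flag} of $G$. Write $\Lambda$ for the weight lattice, $T^*\subseteq\Lambda$ for the character group of $T$, and $I^W_{sc}$ for the ideal of $\Z[\Lambda]$ generated by the $W$-invariants of augmentation zero. By Gille--Zainoulline \cite[Ex.~5.4]{GZ},
\begin{equation}\label{eq:GZ}
K_0(X)\simeq \Z[T^*]/J,\qquad\text{where } J=I^W_{sc}\cap\Z[T^*].
\end{equation}
So to present $K_0(X)$ one has to find generators of $J$.

If $G$ is simply connected, then $J$ is generated by the $n$ augmented orbits of the fundamental weights. Baek, Devyatov and Zainoulline \cite{BDZ} pointed out that no finite list of generators was known in general. They found one when $\Lambda/T^*$ has order $2$ and the root system satisfies a \emph{generalized flatness condition}, which they verified in types ${\rm A}$ and ${\rm C}$ \cite[Thm.~3.4 and \S4]{BDZ}. Their list has $n+n'-1$ elements, where $n'$ is the number of fundamental weights outside $T^*$. There has since been much work on degree $3$ invariants and on the Chow ring of $X$ (see e.g. \cite{Ba}, \cite{PWZ}), but we are not aware of an extension of this presentation.

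In the first part of the paper (Sections~\ref{sec:index}--\ref{sec:number}) we remove both assumptions and find the optimal number of relations. We show the following.

$\bullet$ For every $G$ the ideal $J$ is generated by two explicit families of elements (Definition~\ref{dfn:list} and Theorem~\ref{thm:gen}).

$\bullet$ For every $G$ the least number of generators of $J$ is $n+\delta(G)$, where $\delta(G)$ is obtained by counting the components of certain finite graphs (Definition~\ref{dfn:defect} and Theorem~\ref{thm:number}). No presentation of the ring $K_0(X)$ has fewer than $n$ generators or fewer than $n+\delta(G)$ relations. The number $\delta(G)$ can grow exponentially with $n$ (Example~\ref{ex:exp}).

$\bullet$ The explicit presentation and the exact count of relations extend to every complete flag variety $Y$ of inner type, versal or not (Theorems~\ref{thm:twisted} and~\ref{thm:number}). The ring $K_0(Y)$ is a complete intersection if and only if the group of Brauer classes of the Tits algebras is generated by division algebras of exponent $2$ whose tensor product is a division algebra (Corollary~\ref{cor:ci}).

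For general $G$ we deduce the existence of a list of length $n+\delta(G)$ from a theorem of Mohan Kumar and Mandal, and we do not give such a list in closed form. In the second part (Sections~\ref{sec:exp} and~\ref{sec:simple}) we construct shortest lists directly in two cases.

$\bullet$ The group $\Lambda/T^*$ has exponent $2$ or $3$ (Theorem~\ref{thm:exp}). In particular, for $G=G^{sc}/\gmu_2$ of any type we obtain $n$ relations (Corollary~\ref{cor:mu2}).

$\bullet$ The group $G$ is simple (Theorem~\ref{thm:simple}). Here $\delta(G)=\binom{q-1}{2}$, where $q$ is the largest prime power dividing $|\Lambda/T^*|$.

\noindent
Finally, we prove that the generalized flatness condition fails outside types ${\rm A}$ and ${\rm C}$ (Proposition~\ref{prop:flat}). Hence the theorem of \cite{BDZ} applies to no other type.

In place of that condition we use the Steinberg basis \cite{St} and its grading by $\Lambda/T^*$. This grading is the basis of Panin's computation of the additive group $K_0(Y)$ \cite{Pa}, and it was used to study the $\gamma$-filtration in \cite{QSZ} and \cite{Za}. The integers $m_G(a)$ below are Merkurjev's maximal indices of Tits algebras \cite{Me}. Counting the relations of a monoid by connected components is a standard method, see \cite{BCMP}.

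\section{Index functions and their defect}\label{sec:index}

Let $A$ be a finite abelian group. We denote by $A_p$ its $p$-primary part, by $a_p\in A_p$ the $p$-primary component of $a\in A$, and by $A^\sharp$ the set of nonzero elements of prime power order. All rings are commutative. The component of degree $a$ of an $A$-graded group $M$ is denoted by $M^{(a)}$.

\begin{dfn}
An \emph{index function} on $A$ is a map $m\colon A\to\Z_{>0}$ such that for all $a,b\in A$ and $k\in\Z$
\begin{enumerate}
\item $m(a+b)$ divides $m(a)m(b)$;
\item $m(ka)$ divides $m(a)$;
\item $m(a)$ has the same prime divisors as the order of $a$.
\end{enumerate}
\end{dfn}

The basic example is the Schur index on a finite subgroup of the Brauer group of a field. The axioms give $m(0)=1$, $m(-a)=m(a)$ and $m(a)=\prod_p m(a_p)$.

In the group ring $\Z[A]$ set $t_a=m(a)[a]$. Then $t_a=\prod_p t_{a_p}$ and
\[
t_at_b=\kappa(a,b)\,t_{a+b},\qquad\text{where }\kappa(a,b)=\frac{m(a)m(b)}{m(a+b)}\in\Z .
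\]
So the $t_a$ form a $\Z$-basis of an $A$-graded subring $S\subseteq\Z[A]$. It carries the augmentation $\eps\colon S\to\Z$, $t_a\mapsto m(a)$. Let $S_p$ be the subring spanned by the $t_a$ with $a\in A_p$. We have $S=\bigotimes_p S_p$.

\begin{lemma}\label{lem:kernel}
Let $R$ be an $A$-graded ring generated by a set $\mathcal X$ of homogeneous elements, and let $\pi\colon R\to S$ be a surjective graded homomorphism. Write $\eps$ also for $\eps\circ\pi$. For $a\in A^\sharp$ choose $f_a\in R^{(a)}$ with $\eps(f_a)=m(a)$. Set $f_0=1$, and $f_a=\prod_p f_{a_p}$ for arbitrary $a$. Then $\ker\pi$ is generated by
\begin{align*}
L(x)&=x-\frac{\eps(x)}{m(\deg x)}\,f_{\deg x} && (x\in\mathcal X),\\
Q_{a,b}&=f_af_b-\kappa(a,b)f_{a+b} && (a,b\in A_p\setminus\{0\},\ p\text{ a prime}).
\end{align*}
\end{lemma}

\begin{proof}
We have $\pi(f_a)=t_a$, so these elements lie in $\ker\pi$. Let $\fb$ be the ideal they generate. The $\Z$-span of the $f_a$ in $R/\fb$ is a subring because of the relations $Q_{a,b}$, and it contains $\mathcal X$ because of the relations $L(x)$. Hence it is all of $R/\fb$. Since $\pi$ maps this spanning family to a basis of $S$, the map $R/\fb\to S$ is injective.
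\end{proof}

Fix a prime $p$ and consider the multiplicative monoid
\[
H_p=\{p^kt_a\mid k\ge0,\ a\in A_p\}\subset S_p .
\]
It is cancellative, and $\eps(h)\ge p$ for $h\ne1$. So every element is a product of irreducible elements. The element $p$ is irreducible, and every other irreducible element has the form $t_a$ with $a\ne0$. In this case we call $a$ an \emph{atom}. Thus a nonzero $a\in A_p$ is an atom if and only if there are no nonzero $b,c\in A_p$ with $a=b+c$ and $m(a)=m(b)m(c)$. Let $N_p$ be the number of atoms in $A_p$.

\begin{dfn}\label{dfn:defect}
For $h\in H_p\setminus\{1\}$ let $\Gamma_h$ be the graph whose vertices are the irreducible divisors of $h$ in $H_p$, two distinct vertices $u$, $u'$ being adjacent if $uu'$ divides $h$ in $H_p$. Let $\nu(h)$ be the number of connected components of $\Gamma_h$. Set
\[
\delta_p(m)=\sum_{h\ne1}\big(\nu(h)-1\big)-N_p,\qquad \delta(m)=\max_p\delta_p(m).
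\]
We call $\delta(m)$ the \emph{defect} of $m$.
\end{dfn}

The sum is finite. Indeed, if $\eps(h)\ge p\max_{a\in A_p}m(a)^2$, then $p$ divides $h$ and so does $pt_b$ for every atom $b$, hence $\Gamma_h$ is connected. If $A_p=0$, then $\delta_p(m)=0$.

We compare $\delta_p(m)$ with the complete intersection defect of local algebra (cf.~\cite{Av}). Let $C$ be a ring which is free of finite rank over $\Z$, with a homomorphism $\eps\colon C\to\Z$. Choose generators $y_1,\ldots,y_g$ of the ideal $\ker(C/pC\to\F_p)$ and set
\[
d_p(C)=\dim_{\F_p}H_1(y_1,\ldots,y_g;\,C/pC)-g,
\]
where $H_1$ is the Koszul homology. Adjoining one more element of the ideal to the sequence replaces $H_1$ by $H_1\oplus H_0=H_1\oplus\F_p$. Comparing two generating sequences with their union, we see that $d_p(C)$ does not depend on the choice.

\begin{dfn}
A \emph{presentation of $C$ with $g$ generators} is a surjective ring homomorphism
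\[
P=\Z[u_1^{\pm1},\ldots,u_k^{\pm1},u_{k+1},\ldots,u_g]\to C,\qquad 0\le k\le g.
\]
Its \emph{number of relations} is the least number of generators of its kernel.
\end{dfn}

\begin{lemma}\label{lem:tor}
Let $\fc$ be the kernel of a presentation $P\to C$ with $g$ generators, and view $\F_p$ as a $P$-module via $\eps$. Then $\dim(\fc\otimes_P\F_p)=g+d_p(C)$. In particular, the number of relations is at least $g+d_p(C)$.
\end{lemma}

\begin{proof}
Set $y_j=u_j-\eps(u_j)$. The sequence $p,y_1,\ldots,y_g$ is regular in $P$ with quotient $\F_p$, and $p$ is not a zero divisor in $C$. Hence
\[
\fc\otimes_P\F_p=\Tor_1^P(C,\F_p)=H_1(p,y_1,\ldots,y_g;C)=H_1(y_1,\ldots,y_g;C/pC).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:graph}
We have $d_p(S)=d_p(S_p)=\delta_p(m)$.
\end{lemma}

\begin{proof}
Let $A'$ be the prime-to-$p$ part of $A$. The values of $m$ on $A'$ are prime to $p$, so $S/pS=S_p/pS_p\otimes\F_p[A']$. The augmentation of $\F_p[A']$ is the projection onto a direct factor. Hence $S/pS=S_p/pS_p\times C'$ for some ring $C'$, and the augmentation ideal of $S/pS$ contains $C'$. So the Koszul complex is acyclic on $C'$, which gives the first equality.

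In the monoid algebra $\F_p[H_p]$ the basis element corresponding to $p\in H_p$ is not a zero divisor, and the quotient by it is $S_p/pS_p$. The remaining $N_p$ irreducible elements generate the augmentation ideal of $S_p/pS_p$. Therefore $N_p+d_p(S_p)$ is the dimension of the first Koszul homology of $\F_p[H_p]$ with respect to all irreducible elements.

This Koszul complex is graded by $H_p$. Its component of degree $h$ has a basis indexed by the sets of irreducible elements whose product divides $h$. It is the augmented chain complex of a simplicial complex with $1$-skeleton $\Gamma_h$. So it contributes $\nu(h)-1$ to $\dim H_1$ if $h\ne1$, and nothing if $h=1$.
\end{proof}

Take a variable $z_b$ for each atom $b\in A_p$, and let $\fq$ be the kernel of the surjection $\F_p[z]\to S_p/pS_p$, $z_b\mapsto t_b$. The first Koszul homology of $S_p/pS_p$ with respect to the $t_b$ is $\fq/(z)\fq$, so
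\begin{equation}\label{eq:q}
\dim\fq/(z)\fq=N_p+\delta_p(m).
\end{equation}

\begin{proposition}\label{prop:defect}
(1) We have $0\le\delta_p(m)\le\binom{|A_p|-1}{2}$. The upper bound is attained if all nonzero elements of $A_p$ are atoms. This is the case if $A_p$ is cyclic.

(2) We have $\delta(m)=0$ if and only if $A$ is generated by elements $b_1,\ldots,b_k$ of order $2$, $k\ge0$, such that $m(b_1+\cdots+b_k)=m(b_1)\cdots m(b_k)$.
\end{proposition}

\begin{proof}
(1) The square of the augmentation ideal of $S_p/pS_p$ is spanned by the $t_a$ for which $a$ is neither zero nor an atom. Hence $\fq\subseteq(z)^2$. Since $m(2b)\mid m(b)$, the $N_p$ squares $z_b^2$ lie in $\fq$. They are linearly independent modulo $(z)\fq\subseteq(z)^3$, so $\delta_p(m)\ge0$ by \eqref{eq:q}.

Let $q=|A_p|$. The multiplication table of $S_p$ is a presentation with $q-1$ generators and at most $\binom q2$ relations. Lemmas~\ref{lem:tor} and~\ref{lem:graph} give $\delta_p(m)\le\binom q2-(q-1)=\binom{q-1}2$. If all nonzero elements are atoms, then $\fq=(z)^2$, and \eqref{eq:q} gives equality.

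If $A_p$ is cyclic and $b,c\in A_p$ are nonzero, then one of them, say $c$, is a multiple of the other. So $m(b+c)\le m(b)<m(b)m(c)$, and all nonzero elements are atoms.

(2) Suppose $\delta_p(m)=0$. Then the squares span $\fq/(z)\fq$. As $(z)$ is nilpotent modulo the squares, they generate $\fq$. If $b$ is an atom, then so is $-b$, and $z_bz_{-b}\in\fq$. Hence $b=-b$. Since the atoms generate $A_p$, we get $A_p=0$ for odd $p$. For $p=2$ the product of all the $z_b$ is not in $\fq$, which means that $m(\sum b)=\prod m(b)$, where $b$ runs through the atoms.

Conversely, let $b_1,\ldots,b_k$ be as stated. By axiom (1), $m(\sum_{i\in U}b_i)=\prod_{i\in U}m(b_i)$ for every subset $U$. In particular, the $b_i$ form a basis of $A$ over $\F_2$. So $S$ is the quotient of $\Z[z_1,\ldots,z_k]$ by the $k$ elements $z_i^2-m(b_i)^2$, and $\delta_p(m)\le0$ for all $p$ by Lemmas~\ref{lem:tor} and~\ref{lem:graph}.
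\end{proof}

\section{The generators}\label{sec:gen}

In this section $G$ is an arbitrary split semisimple group and $A=\Lambda/T^*$. We grade $\Z[\Lambda]$ by $A$, so that $\Z[\Lambda]^{(0)}=\Z[T^*]$. The class of a weight $\lambda$ in $A$ is denoted by $\bar\lambda$, and the augmentation $e^\lambda\mapsto1$ by $\eps$.

Let $\omega_1,\ldots,\omega_n$ be the fundamental weights. Set
\[
x_i=\sum_{\lambda\in W\omega_i}e^\lambda,\qquad s_i=\eps(x_i)=|W\omega_i|,\qquad R=\Z[\Lambda]^W .
\]
Then $R$ is the polynomial ring $\Z[x_1,\ldots,x_n]$ \cite[VI.3.4]{Bou}. The group $W$ acts trivially on $A$, so $R$ is a graded subring and $\deg x_i=\bar\omega_i$.

Let $m_G(a)$ be the positive generator of the group $\eps(R^{(a)})$. Equivalently,
\[
m_G(a)=\gcd\{|W\lambda| : \bar\lambda=a\}.
\]
A monomial in the $x_i$ with at least $|A|$ factors has a nonconstant divisor of degree $0$. So $m_G(a)$ is also the gcd of the augmentations of the monomials of degree $a$ with fewer than $|A|$ factors. The Euclidean algorithm therefore produces both $m_G(a)$ and an element of $R^{(a)}$ with this augmentation.

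\begin{lemma}\label{lem:mG}
The map $m_G$ is an index function.
\end{lemma}

\begin{proof}
Axiom (1) follows from $R^{(a)}R^{(b)}\subseteq R^{(a+b)}$. The map $e^\lambda\mapsto e^{k\lambda}$ sends $R^{(a)}$ to $R^{(ka)}$ and preserves $\eps$, which gives (2).

Let $\bar\lambda=a$. The sum of the weights in $W\lambda$ is $W$-invariant, hence zero. So $|W\lambda|a=0$, and the order of $a$ divides $m_G(a)$. Now let $\ell$ be a prime not dividing the order of $a$, and let $W'$ be a Sylow $\ell$-subgroup of $W$. Choose $k$ with $k|W'|a=a$. The weight $k\sum_{w\in W'}w\lambda$ has class $a$ and is fixed by $W'$, so the size of its orbit is prime to $\ell$. This proves (3).
\end{proof}

We write $\delta(G)=\delta(m_G)$.

\begin{dfn}\label{dfn:list}
Let $m=m_G$. For $a\in A^\sharp$ choose a weight $\lambda_a$ of class $a$ and an element $f_a\in R^{(a)}$ with $\eps(f_a)=m(a)$. Extend these to all of $A$ by $\lambda_0=0$, $f_0=1$, $\lambda_a=\sum_p\lambda_{a_p}$ and $f_a=\prod_pf_{a_p}$. Define the following elements of $\Z[T^*]$:
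\begin{itemize}
\item[(1)] $h_i=e^{-\omega_i}\Big(x_i-\dfrac{s_i}{m(\bar\omega_i)}f_{\bar\omega_i}\Big)$ for $1\le i\le n$;
\item[(2)] $h_{a,b}=e^{-\lambda_{a+b}}\Big(f_af_b-\dfrac{m(a)m(b)}{m(a+b)}f_{a+b}\Big)$ for all primes $p$ and $a,b\in A_p\setminus\{0\}$.
\end{itemize}
\end{dfn}

Let $S$ be the ring attached to $m_G$. The homomorphism $\Z[\Lambda]\to\Z[A]$ sends $f\in R^{(a)}$ to $\eps(f)[a]$, so it restricts to a graded surjection $\pi\colon R\to S$. Its kernel $\fa$ is spanned by the homogeneous invariants of augmentation zero.

\begin{lemma}\label{lem:transfer}
We have $J=(\fa\,\Z[\Lambda])^{(0)}$, and hence $K_0(X)\simeq(\Z[\Lambda]\otimes_RS)^{(0)}$. If homogeneous elements $g_j$ generate $\fa$ and $\mu_j$ is a weight of class $\deg g_j$, then the elements $e^{-\mu_j}g_j$ generate $J$.
\end{lemma}

\begin{proof}
By Steinberg \cite[Thm.~2.2]{St}, $\Z[\Lambda]$ is a free $R$-module with a basis $\{b_w\}_{w\in W}$ consisting of exponentials $e^\lambda$. Write $y\in\Z[T^*]$ as $\sum_w y_wb_w$ with $y_w\in R$. The $b_w$ are homogeneous, so by uniqueness each $y_w$ is homogeneous of degree $-\deg b_w$. Now $y\in I^W_{sc}$ if and only if $\eps(y_w)=0$ for all $w$. By homogeneity this means that $y_w\in\fa$ for all $w$, that is, $y\in\fa\,\Z[\Lambda]$. Together with \eqref{eq:GZ} this proves the first assertion. The second holds because $\Z[\Lambda]^{(-\deg g_j)}=e^{-\mu_j}\Z[T^*]$.
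\end{proof}

\begin{theorem}\label{thm:gen}
For every split semisimple group $G$, the ideal $I^W_{sc}\cap\Z[T^*]$ of $\Z[T^*]$ is generated by the elements $h_i$ and $h_{a,b}$. Thus
\[
K_0(X)\simeq\Z[T^*]/(h_i,\,h_{a,b}).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:kernel} the ideal $\fa$ is generated by the homogeneous elements $L(x_i)$ and $Q_{a,b}$. It remains to apply Lemma~\ref{lem:transfer}.
\end{proof}

\begin{remark}
By \cite{MNZ}, the semi-decomposable invariants of degree $3$ are described by the group $\Sdec(G)=c_2(J)$, where $c_2$ is the additive map of \cite[\S5]{BDZ}. This map vanishes on the cube of the augmentation ideal of $\Z[\Lambda]$, and $J$ lies in its square. So for every $G$ the group $\Sdec(G)$ is spanned by the forms $c_2(h_i)$ and $c_2(h_{a,b})$.
\end{remark}

\section{Twisted flags}\label{sec:twisted}

We now replace the versal torsor by an arbitrary one. For $\Theta\subseteq\{1,\ldots,n\}$ let $W_\Theta\subseteq W$ be generated by the corresponding simple reflections, and let $\bar Y$ be the split flag variety of type $\Theta$. Complete flags correspond to $\Theta=\emptyset$. Let $Y$ be a form of $\bar Y$ \emph{of inner type} over a field $F$, that is, a twist of $\bar Y$ by a torsor under the split adjoint group.

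Let $\beta\colon\Lambda\to\Br(F)$ be the Tits homomorphism of this torsor \cite{Ti}. It vanishes on the roots. In this section $A$ is the image of $\beta$, the function $m$ is the Schur index, and $\Z[\Lambda]$ is graded by $A$ via $\beta$. We need the following facts.

\begin{itemize}
\item[(a)] For dominant $\lambda$, the class $\beta(\lambda)$ is represented by an algebra whose degree is the dimension of the irreducible representation with highest weight $\lambda$ \cite{Ti}. The irreducible characters form a homogeneous basis of $R$. So the map $\Z[\Lambda]\to\Z[A]$ sends $R$ into $S$.

\item[(b)] The ring $R_\Theta=\Z[\Lambda]^{W_\Theta}$ is a polynomial ring over $\Z[e^{\pm\omega_j}:j\notin\Theta]$ in the $W_\Theta$-orbit sums of the $\omega_i$, $i\in\Theta$. It is a free $R$-module with a finite basis $\mathcal B$ consisting of $W_\Theta$-orbit sums \cite{St}. All these elements are homogeneous.

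\item[(c)] The restriction map $K_0(Y)\to K_0(\bar Y)=R_\Theta\otimes_R\Z$ is injective, and its image has the $\Z$-basis $\{m(\deg b)\,b\otimes1\}_{b\in\mathcal B}$ (Panin \cite[\S4 and \S12]{Pa}).
\end{itemize}

For $a\in A^\sharp$ choose $\lambda_a\in\beta^{-1}(a)$ and take a variable $y_a$. As before, set $\lambda_0=0$, $y_0=1$, $\lambda_a=\sum_p\lambda_{a_p}$ and $y_a=\prod_py_{a_p}$.

\begin{theorem}\label{thm:twisted}
There is a ring isomorphism $K_0(Y)\simeq(R_\Theta\otimes_RS)^{(0)}$. If $Y$ is a variety of complete flags, then $K_0(Y)$ is the quotient of $\Z[\ker\beta][y_a:a\in A^\sharp]$ by the elements
\begin{align*}
&e^{-\lambda_{a_i}}x_i-\frac{s_i}{m(a_i)}\,y_{a_i} && (1\le i\le n,\ a_i=\beta(\omega_i)),\\
&e^{\lambda_a+\lambda_b-\lambda_{a+b}}y_ay_b-\kappa(a,b)\,y_{a+b} && (a,b\in A_p\setminus\{0\},\ p\text{ a prime}).
\end{align*}
\end{theorem}

\begin{proof}
By (a) and (b) the ring $(R_\Theta\otimes_RS)^{(0)}$ has the $\Z$-basis $\{b\otimes t_{-\deg b}\}_{b\in\mathcal B}$. Since $m(-a)=m(a)$, the ring homomorphism $1\otimes\eps$ sends it to the basis in (c). This proves the first assertion.

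Let $R'=R[z_a:a\in A^\sharp]$ with $\deg z_a=a$, and extend $R\to S$ to a surjection $R'\to S$ by $z_a\mapsto t_a$. Let $\fa'$ be its kernel, and set $D=R_\Theta[z_a:a\in A^\sharp]$. Then
\begin{equation}\label{eq:D}
(R_\Theta\otimes_RS)^{(0)}=D^{(0)}/(\fa'D)^{(0)} .
\end{equation}
For $\Theta=\emptyset$ the ring $D^{(0)}$ is the polynomial ring over $\Z[\ker\beta]$ in the elements $y_a=e^{-\lambda_a}z_a$. Lemma~\ref{lem:kernel} with $f_a=z_a$ gives homogeneous generators of $\fa'$. Multiplying each generator of degree $a$ by $e^{-\lambda_a}$, we obtain generators of $(\fa'D)^{(0)}$. These are the elements listed.
\end{proof}

We call $Y$ \emph{admissible} if the classes $\beta(\omega_j)$, $j\notin\Theta$, generate $A$. All varieties of complete flags and all Severi--Brauer varieties are admissible.

\section{The number of relations}\label{sec:number}

In this section $(K,m)$ is one of the following pairs:
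\begin{itemize}
\item $K=K_0(X)$ for the versal flag $X$ of $G$, and $m=m_G$ (here $\Theta=\emptyset$);
\item $K=K_0(Y)$ for an admissible $Y$, and $m$ is the Schur index on the image of $\beta$.
\end{itemize}
In both cases $K=(R_\Theta\otimes_RS)^{(0)}$ is a subring of the Grothendieck ring of a split flag variety. So $K$ is free of finite rank over $\Z$, and the kernel of the rank map $\eps\colon K\to\Z$ is nilpotent.

\begin{lemma}\label{lem:local}
For every prime $p$ we have $d_p(K)=\delta_p(m)$.
\end{lemma}

\begin{proof}
Define $R'$, $\fa'$ and $D$ as in the proof of Theorem~\ref{thm:twisted}. Set $P=D^{(0)}$ and $\fc=(\fa'D)^{(0)}$, so that $K=P/\fc$ by \eqref{eq:D}. Let $\Lambda'$ be the span of the $\omega_j$, $j\notin\Theta$. By assumption $\Lambda'\to A$ is onto, so $D$ has a unit $e^\lambda$, $\lambda\in\Lambda'$, in every degree. Multiplying the polynomial variables of $D$ by such units, we may give them degree $0$. Hence $P$ is a polynomial ring over the group ring of $\ker(\Lambda'\to A)$. So $P\to K$ is a presentation with $n+|A^\sharp|$ generators. The presentation $R'\to S$ has the same number of generators.

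The ring $D$ is free over $R'$ by (b), and it is free over $P$ on a set of homogeneous units. Therefore we have isomorphisms of $D$-modules
\[
\fa'\otimes_{R'}D\simeq\fa'D\simeq\fc\otimes_PD .
\]
The homomorphism $D\to\Z$ given by $e^\lambda\mapsto1$, $z_a\mapsto m(a)$ induces the augmentations of both $S$ and $K$. Tensoring with $\F_p$ over $D$, we get $\fa'\otimes_{R'}\F_p\simeq\fc\otimes_P\F_p$. By Lemmas~\ref{lem:tor} and~\ref{lem:graph}, $d_p(K)=d_p(S)=\delta_p(m)$.
\end{proof}

To pass from single primes to $\Z$ we use the following theorem of Mandal \cite{Ma}, which extends a result of Mohan Kumar \cite[Thm.~5]{MK}. Here $\mu$ denotes the least number of generators.

\smallskip
\noindent
\emph{Let $\mathcal O$ be a noetherian ring and let $\fc\subset\mathcal O[u]$ be an ideal containing a monic polynomial. If $\mu(\fc/\fc^2)\ge\dim(\mathcal O[u]/\fc)+2$, then $\mu(\fc)=\mu(\fc/\fc^2)$.}

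\begin{lemma}\label{lem:global}
Let $C$ be a ring which is free of finite rank over $\Z$, and let $\eps\colon C\to\Z$ have nilpotent kernel. Then every presentation of $C$ with $g$ generators has exactly $r=g+\max_pd_p(C)$ relations.
\end{lemma}

\begin{proof}
Let $\fc\subset P$ be the kernel. By Lemma~\ref{lem:tor} it suffices to find $r$ generators of $\fc$. A unit of $C$ is $\pm1$ plus a nilpotent element, so its inverse is a polynomial in it. Hence $\Z[u_1,\ldots,u_g]\to C$ is already onto, and its kernel generates $\fc$. We may therefore assume that $P=\Z[u_1,\ldots,u_g]$ and, after a shift, that $\eps(u_j)=0$ for all $j$. Then the radical of $\fc$ is $(u)=(u_1,\ldots,u_g)$.

The abelian group $\fc/(u)\fc$ is finitely generated, and its reduction modulo $p$ has dimension $g+d_p(C)$. So it needs exactly $r$ generators. As $(u)$ acts nilpotently on $\fc/\fc^2$, we get $\mu(\fc/\fc^2)=r$. At each maximal ideal $(p,u)$ the ideal $\fc$ has height $g$ and is generated by $r$ elements, so $r\ge g$.

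If $g=0$, then $\fc=0$. If $g=1$, then $\fc$ is generated by a power of $u_1$, because $C$ is torsion free. If $g\ge2$ and $r\ge3$, then Mandal's theorem applies, since $\fc$ contains a power of $u_g$ and $\dim C=1$.

In the remaining case $g=r=2$ we use an argument of Serre. At every maximal ideal containing it, $\fc$ is generated by a regular sequence of length $2$. So $\fc$ has projective dimension $1$, and $\Ext^1_P(\fc,P)$ is an invertible $C$-module. This module is free, because $\Pic C=\Pic\Z=0$. A generator defines an extension $0\to P\to E\to\fc\to0$ in which $E$ has projective dimension at most $1$ and $\Ext^1_P(E,P)=0$. Hence $E$ is projective of rank $2$. It is free by the Quillen--Suslin theorem (see \cite{Lam}), so $\fc$ has two generators.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:number}
(1) Let $X$ be the versal flag of a split semisimple group $G$ of rank $n$. The least number of generators of the ideal $I^W_{sc}\cap\Z[T^*]$ is
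\[
n+\delta(G).
\]
More generally, a presentation of $K_0(X)$ with $g$ generators has $g\ge n$ and exactly $g+\delta(G)$ relations.

(2) Let $Y$ be an admissible flag variety of inner type, for instance a variety of complete flags, and let $m$ be the Schur index on its group of Tits classes. A presentation of $K_0(Y)$ with $g$ generators has exactly $g+\delta(m)$ relations.
\end{theorem}

\begin{proof}
The numbers of relations are given by Lemmas~\ref{lem:local} and~\ref{lem:global}, and \eqref{eq:GZ} is a presentation with $n$ generators. The Chern character identifies $K_0(X)\otimes\Q$ with $\CH(G/B)\otimes\Q$. The latter is a local ring whose cotangent space $\Lambda\otimes\Q$ has dimension $n$. So $g\ge n$.
\end{proof}

We say that a ring is a \emph{complete intersection} if it has a presentation with as many relations as generators. Proposition~\ref{prop:defect} now yields the following.

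\begin{corollary}\label{cor:ci}
(1) The ring $K_0(X)$ is a complete intersection if and only if $\Lambda/T^*$ is generated by elements $b_1,\ldots,b_k$ of order $2$ with $m_G(\sum b_i)=\prod m_G(b_i)$.

(2) For admissible $Y$, the ring $K_0(Y)$ is a complete intersection if and only if the image of $\beta$ is generated by the classes of division algebras $D_1,\ldots,D_k$ of exponent $2$ such that $D_1\otimes\cdots\otimes D_k$ is a division algebra.

(3) If $Y$ is the Severi--Brauer variety of a central simple algebra, and $q\ge1$ is the largest prime power dividing its exponent, then a presentation of $K_0(Y)$ with $g$ generators has exactly $g+\binom{q-1}2$ relations.
\end{corollary}

\begin{example}\label{ex:exp}
Let $n=2k+1\ge3$ and $G=(\gSL_2)^n/\gmu$, where $\gmu$ is the kernel of the product map $\gmu_2^n\to\gmu_2$. Then $A=\F_2^n/\langle(1,\ldots,1)\rangle$ and all $s_i=2$. The class of a vector with $j$ nonzero entries has $m_G=2^{\min(j,n-j)}$. The atoms are $\bar\omega_1,\ldots,\bar\omega_n$, and the ideal $\fq$ is minimally generated by the squares and the squarefree monomials of degree $k+1$. By \eqref{eq:q} and Theorem~\ref{thm:number}, the ideal $J$ needs exactly $n+\binom n{k+1}$ generators.
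\end{example}

\section{Fundamental groups of exponent 2 and 3}\label{sec:exp}

We return to the notation of Section~\ref{sec:gen}, with $m=m_G$. By Lemma~\ref{lem:transfer} and Theorem~\ref{thm:number}, any list of $n+\delta(G)$ homogeneous generators of $\fa$ becomes a shortest list of generators of $J$ after multiplication by exponentials. In this section we construct such a list when $A$ has exponent $p\in\{2,3\}$.

\begin{lemma}\label{lem:linear}
For every atom $b$ we have $m(b)=\gcd\{s_i:\bar\omega_i=b\}$.
\end{lemma}

\begin{proof}
Choose a monomial $y\in R^{(b)}$ such that $\eps(y)/m(b)$ is prime to $p$, and a factor $x_i$ of $y$ of nonzero degree $a$. The number $m(a)m(b-a)$ is a power of $p$ which divides $\eps(y)$ and is divisible by $m(b)$. So it equals $m(b)$. As $b$ is an atom, $a=b$. Thus $\bar\omega_i=b$ and $s_i/m(b)$ is prime to $p$.

Given a prime $\ell\ne p$, it remains to find $j$ with $\bar\omega_j=b$ and $\ell\nmid s_j$. Consider the irreducible component of the root system to which $\omega_i$ belongs, and let $A'\subseteq A$ be the image of its weight lattice.

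If $A'$ is cyclic, then $A'=\{0,\pm b\}$. By Lemma~\ref{lem:mG} applied to this component, some monomial of degree $b$ in its variables has augmentation prime to $\ell$. This monomial has a factor $x_j$ of degree $\pm b$. If the degree is not $b$, replace $\omega_j$ by the fundamental weight $-w_0\omega_j$, where $w_0$ is the longest element of $W$. This changes the sign of the degree and preserves $s_j$.

If $A'$ is not cyclic, then the component has type ${\rm D}_r$ with even $r\ge4$, and $A'$ is its weight lattice modulo its root lattice. The two half-spin weights have orbits of size $2^{r-1}$. The third nonzero class contains the weights $\omega_j$ with odd $j\le r-3$, for which $s_j=2^j\binom rj$. If $\ell$ divided all these numbers, it would also divide $\binom r{r-1}=\binom r1$, and hence $\sum_{j\text{ odd}}\binom rj=2^{r-1}$. This is impossible, since $\ell$ is odd.
\end{proof}

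By the lemma, an invertible $\Z$-linear change among the variables of equal degree gives
\[
R=\Z[\,f_b\ (b\text{ an atom}),\ x_1',\ldots,x'_{n-N_p}],\qquad \deg f_b=b,\quad\eps(f_b)=m(b).
\]
For a factorization $\phi=p^kt_{b_1}\cdots t_{b_l}$ of an element of $H_p$ into irreducible elements, set $f_\phi=p^kf_{b_1}\cdots f_{b_l}$. For $a\in A$ let $f_a=f_\phi$ for some factorization $\phi$ of $t_a$.

The factors of a factorization of $h\ne 1$ lie in one component of $\Gamma_h$, and every vertex occurs in some factorization. Choose factorizations $\phi(h,1),\ldots,\phi(h,\nu(h))$ of $h$, one for each component.

\begin{theorem}\label{thm:exp}
If $\Lambda/T^*$ has exponent $p\in\{2,3\}$, then $\fa$ is generated by the $n+\delta(G)$ homogeneous elements
\[
L(x_j')\quad(1\le j\le n-N_p),\qquad f_{\phi(h,i)}-f_{\phi(h,1)}\quad(h\in H_p\setminus\{1\},\ 2\le i\le\nu(h)).
\]
\end{theorem}

\begin{proof}
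The number of elements is $n+\delta(G)$ by Definition~\ref{dfn:defect}. Let $\fb\subseteq\fa$ be the ideal they generate. We claim that $f_\phi\equiv f_\psi\bmod\fb$ for any two factorizations $\phi$, $\psi$ of the same element $h$.

We use induction on $\eps(h)$. If $\phi$ and $\psi$ have a common factor, we cancel it and apply the induction hypothesis. Two adjacent vertices of $\Gamma_h$ occur together in some factorization of $h$. So any two factorizations belonging to the same component are linked by a chain in which neighbours have a common factor. Different components are linked by the listed elements. This proves the claim.

Each $Q_{a,b}$ has the form $f_\phi-f_\psi$ with $h=t_at_b$, and $L(f_b)=0$ for every atom $b$. So $\fb=\fa$ by Lemma~\ref{lem:kernel}.
\end{proof}

For $A=\Z/2\Z$ this gives the following form of \cite[Thm.~3.4]{BDZ}, valid in all types.

\begin{corollary}\label{cor:mu2}
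Let $G=G^{sc}/\gmu_2$ be of arbitrary type. Let $\omega_1,\ldots,\omega_{n'}$ be the fundamental weights outside $T^*$, and write $d=\gcd(s_1,\ldots,s_{n'})=\sum_{i\le n'}\alpha_is_i$. Then $J$ is generated by the $n$ elements
\[
\Big(\sum_{i\le n'}\alpha_ix_i\Big)^2-d^2,\qquad e^{-\omega_1}\sum_{i\le n'}\gamma_ix_i,\qquad x_j-s_j\quad(j>n'),
\]
where $\gamma$ runs through a basis of the lattice $\{\gamma\in\Z^{n'}\mid\sum\gamma_is_i=0\}$.
\end{corollary}

\begin{proof}
The vector $\alpha$ and the vectors $\gamma$ form a basis of $\Z^{n'}$. The monoid $H_2$ has one atom $b$, and $\Gamma_h$ is disconnected only for $h=t_b^2=d^2$. Apply Theorem~\ref{thm:exp} and Lemma~\ref{lem:transfer}.
\end{proof}

\begin{example}
We use the numbering of \cite{Bou}. For the adjoint group of type ${\rm E}_6$ a shortest list of generators of $\fa$ is
\begin{gather*}
x_2-72,\quad x_4-720,\quad x_5-8x_1,\quad x_3-8x_6,\\
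x_1^2-27x_6,\quad x_6^2-27x_1,\quad x_1x_6-729 .
\end{gather*}
For the adjoint group of type ${\rm E}_7$ it is
\begin{gather*}
x_1-126,\quad x_3-2016,\quad x_4-10080,\quad x_6-756,\\
x_5-7x_2,\quad 7x_2-72x_7,\quad (31x_7-3x_2)^2-64 .
\end{gather*}
\end{example}

\section{Simple groups}\label{sec:simple}

In this section the root system of $G$ is irreducible. Let $q\ge1$ be the largest prime power dividing $k=|A|$.

\begin{theorem}\label{thm:simple}
If $G$ is simple of rank $n$, then the least number of generators of $J$ is
\[
n+\binom{q-1}{2}.
\]
For $A\ne0$, a list of this length is obtained through Lemma~\ref{lem:transfer} from Theorem~\ref{thm:exp} if $A$ has exponent $2$ or $3$, and from the elements {\rm(i)--(iii)} below otherwise.
\end{theorem}

\begin{proof}
\noindent{Step 1.} We show that $\delta(G)=\binom{q-1}2$. If $A$ is cyclic, this is Proposition~\ref{prop:defect}(1). Otherwise $G$ is adjoint of type ${\rm D}_n$ with even $n\ge4$. The even sign changes act freely on the weights with half-integral coordinates, so $m=2^{n-1}$ on both half-spin classes. On the third nonzero class we have $1<m\le s_1=2n<2^{2n-2}$. So all three classes are atoms, and Proposition~\ref{prop:defect}(1) applies again. The first assertion now follows from Theorem~\ref{thm:number}.

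It remains to construct $n+\delta$ generators of $\fa$, where $\delta=\binom{q-1}{2}$, when $A=\Z/k\Z$ and $k\ge4$. Then $G$ has type ${\rm A}$ or is adjoint of type ${\rm D}_n$ with $n$ odd.

\smallskip
\noindent{Step 2.} We change the variables of $R$. Each nonzero $a\in A$ is the degree of one of the variables. Choose such a variable, call it $y_a$, and write $\eps(y_a)=c_am(a)$. The polynomials of degree $a$ in the other variables have augmentations forming a group $c_a'm(a)\Z$. A monomial containing $y_a$ has augmentation divisible by $c_am(a)$, so $\gcd(c_a,c_a')=1$. Adding to $y_a$ a polynomial of degree $a$ in the other variables, we can change $c_a$ by any multiple of $c_a'$. In this way we can make $c_a$ prime to any given nonzero integer. We first make all the $c_a$ prime to $k$, and then make $c_{-1}$ prime to $kc_1$.

Suppose that $k$ is not a prime power. Let $a\in A_p$ with $a\ne-a$, and choose a nonzero $b\in A$ of order prime to $p$. The following monomials have degree $a$ and do not contain $y_a$:
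\[
\text{a power of }y_1,\qquad\text{a power of }y_{-1},\qquad y_{-a}^{k-1},\qquad y_{a+b}\,y_{-b}.
\]
The first two show that every prime divisor of $c_a'$ divides $k$. The third then shows that $c_a'$ has no prime divisor other than $p$. The fourth has augmentation $c_{a+b}c_{-b}m(b)^2m(a)$, so $p\nmid c_a'$. Hence $c_a'=\pm1$, and we can achieve $c_a=1$. This preserves the conditions of the previous paragraph, so we may do it for all such $a$ in turn.

Set $\Sigma=\{a\in A^\sharp\mid c_a\ne1\}$. If $k$ is not a prime power, then $\Sigma$ contains at most the element of order $2$, and $q\ge3$. If $k$ is a prime power, then $|\Sigma|\le k-1\le\binom{k-1}2$. In both cases $|\Sigma|\le\delta$.

\smallskip
\noindent{Step 3.} We define the list. For $a\in A^\sharp\setminus\Sigma$ set $f_a=y_a$, so that $L(y_a)=0$. For $a\in\Sigma$ choose $g_a\in R^{(a)}$ with $\eps(g_a)=m(a)$ and integers $\alpha,\gamma$ with $\alpha c_a+\gamma k=1$. Set $f_a=\alpha y_a+\gamma kg_a$. Then $\eps(f_a)=m(a)$ and
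\[
L(y_a)=y_a-c_af_a=\gamma k\,(y_a-c_ag_a)\in k\fa .
\]
List the elements $L(y_a)$, $a\in\Sigma$, as $L_1,\ldots,L_\delta$, adding zeros if necessary.

For each prime $p\mid k$ fix a generator $v_p$ of $A_p$. There are $\binom{|A_p|-1}2\le\delta$ unordered pairs $a,b\in A_p\setminus\{0,v_p\}$, where $a=b$ is allowed. List the corresponding elements $Q_{a,b}$ as $Q^{(p)}_1,\ldots,Q^{(p)}_\delta$, again adding zeros. Consider the following $n+\delta$ elements:
\begin{itemize}
\item[(i)] $L(x)$ for the $n-|A^\sharp|$ variables $x$ other than the $y_a$, $a\in A^\sharp$;
\item[(ii)] $Q_{v_p,b}$ for $p\mid k$ and $b\in A_p\setminus\{0\}$;
\item[(iii)] $\widehat L_j+\sum_{p\mid k}\widehat Q^{(p)}_j$ for $1\le j\le\delta$.
\end{itemize}
Here $\widehat g=e^{-\lambda_a}g\in\Z[T^*]$ for $g\in R^{(a)}$. The summands in (iii) may come from different degrees, which is why we move them to degree $0$ before adding. Let $J'\subseteq J$ be the ideal of $\Z[T^*]$ generated by the elements (iii) and by $\widehat g$ for $g$ in (i) and (ii).

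\smallskip
\noindent{Step 4.} We show that $M=J/J'$ is zero. By Lemmas~\ref{lem:kernel} and~\ref{lem:transfer}, the $\Z[T^*]$-module $M$ is generated by the classes of the $\widehat L_j$ and the $\widehat Q^{(p)}_j$.

Invert $p$ and set $\tilde f_b=f_b/m(b)$ for $b\in A_p$. The relations (ii) say that $\tilde f_{v_p}\tilde f_b=\tilde f_{v_p+b}$. They imply $\tilde f_{iv_p}=\tilde f_{v_p}^{\,i}$ for all $i\ge0$, and hence $\tilde f_a\tilde f_b=\tilde f_{a+b}$ for all $a,b\in A_p$. So the class of $\widehat Q^{(p)}_j$ in $M$ is killed by a power of $p$. By (iii) the class of $\widehat L_j$ is then killed by a power of $k$. Thus a power of $k$ kills $M$.

In $M/kM$ we have $\widehat L_j=0$, since $\widehat L_j\in kJ$. So $\sum_p\widehat Q^{(p)}_j=0$ there. The summands have pairwise coprime orders, so each of them vanishes. Hence $M=kM$, and $M=0$. The $n+\delta$ elements thus generate $J$ itself, which is what the theorem requires.
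\end{proof}

\section{The generalized flatness condition}\label{sec:flat}

The generalized flatness condition \cite[Def.~2.9]{BDZ} for $(x_1-s_1,\ldots,x_n-s_n)$ implies in particular that there are a basis $\chi_1,\ldots,\chi_n$ of $\Lambda$ and generators $r_1,\ldots,r_n$ of $I^W_{sc}$ such that
\begin{equation}\label{eq:triangular}
r_i\in\Z[e^{\pm\chi_1},\ldots,e^{\pm\chi_i}]\quad\text{for all }i.
\end{equation}
We show that this already restricts the type.

\begin{proposition}\label{prop:flat}
If $I^W_{sc}$ has generators satisfying \eqref{eq:triangular}, then every irreducible component of the root system has type ${\rm A}$ or ${\rm C}$.
\end{proposition}

\begin{proof}
Set $u_i=e^{\chi_i}-1$, and let $E$ be $\Q$ or $\F_p$. The $u_i$ are nilpotent in $K_0(G/B)=\Z[\Lambda]/I^W_{sc}$, so
\[
K_0(G/B)\otimes E=E[[u_1,\ldots,u_n]]/(r_1,\ldots,r_n).
\]
This algebra has dimension $|W|$ over $E$. Hence $r_1,\ldots,r_n$ is a system of parameters, and each ring $C_i=E[[u_1,\ldots,u_i]]/(r_1,\ldots,r_i)$ is artinian. In particular, the series $r_i(0,\ldots,0,u_i)$ has a finite order $k_i(E)$. By Weierstrass division, $C_i$ is free over $C_{i-1}$ with basis $\{u_i^j\}_{0\le j<k_i(E)}$. So the monomials $\prod_iu_i^{j_i}$ with $j_i<k_i(E)$ form a basis of $K_0(G/B)\otimes E$, and $\prod_ik_i(E)=|W|$. Since $k_i(\F_p)\ge k_i(\Q)$, the numbers $k_i=k_i(E)$ do not depend on $E$. Consequently, $u=\prod_iu_i^{k_i-1}$ is not divisible by any prime in $K_0(G/B)$.

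Over $\Q$ we may repeat the argument with the variables $\log(1+u_i)$, which does not change the orders $k_i$. The Chern character sends these variables to the divisor classes $\chi_i$. So the monomials $\prod_i\chi_i^{j_i}$ with $j_i<k_i$ form a basis of $\CH(G/B)\otimes\Q$, whence $\sum_i(k_i-1)=\dim G/B$. It follows that $u$ is the class of a point multiplied by the degree of $\prod_i\chi_i^{k_i-1}$. This degree must be $\pm1$. Thus the torsion index of $G^{sc}$ is $1$, which happens only if all components have type ${\rm A}$ or ${\rm C}$ \cite{De}.
\end{proof}

\begin{thebibliography}{BCMP}

\bibitem[Av]{Av} L.~Avramov, \emph{Homology of local flat extensions and complete intersection defects}, Math. Ann. \textbf{228} (1977), 27--37.

\bibitem[Ba]{Ba} S.~Baek, \emph{Degree three invariants for semisimple groups of types $B$, $C$, and $D$}, arXiv:1801.08845.

\bibitem[BDZ]{BDZ} S.~Baek, R.~Devyatov, K.~Zainoulline, \emph{The $K$-theory of versal flags and cohomological invariants of degree 3}, Doc. Math. \textbf{22} (2017), 1117--1148; arXiv:1612.07278.

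\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres IV--VI, Hermann, Paris, 1968.

\bibitem[BCMP]{BCMP} E.~Briales, A.~Campillo, C.~Mariju\'an, P.~Pis\'on, \emph{Combinatorics of syzygies for semigroup algebras}, Collect. Math. \textbf{49} (1998), 239--256.

\bibitem[De]{De} M.~Demazure, \emph{Invariants sym\'etriques entiers des groupes de Weyl et torsion}, Invent. Math. \textbf{21} (1973), 287--301.

\bibitem[GZ]{GZ} S.~Gille, K.~Zainoulline, \emph{Equivariant pretheories and invariants of torsors}, Transform. Groups \textbf{17} (2012), 471--498.

\bibitem[Lam]{Lam} T.~Y.~Lam, \emph{Serre's problem on projective modules}, Springer, Berlin, 2006.

\bibitem[Ma]{Ma} S.~Mandal, \emph{On efficient generation of ideals}, Invent. Math. \textbf{75} (1984), 59--67.

\bibitem[Me]{Me} A.~Merkurjev, \emph{Maximal indexes of Tits algebras}, Doc. Math. \textbf{1} (1996), 229--243.

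\bibitem[MNZ]{MNZ} A.~Merkurjev, A.~Neshitov, K.~Zainoulline, \emph{Invariants of degree 3 and torsion in the Chow group of a versal flag}, Compos. Math. \textbf{151} (2015), 1416--1432.

\bibitem[MK]{MK} N.~Mohan Kumar, \emph{On two conjectures about polynomial rings}, Invent. Math. \textbf{46} (1978), 225--236.

\bibitem[Pa]{Pa} I.~Panin, \emph{On the algebraic $K$-theory of twisted flag varieties}, $K$-Theory \textbf{8} (1994), 541--585.

\bibitem[PWZ]{PWZ} V.~Petrov, A.~Wohlschlager, E.~Zolotarev, \emph{Counter-examples to a conjecture of Karpenko via truncated Brown--Peterson cohomology}, arXiv:2602.07965.

\bibitem[QSZ]{QSZ} A.~Qu\'eguiner-Mathieu, N.~Semenov, K.~Zainoulline, \emph{The $J$-invariant, Tits algebras and triality}, J. Pure Appl. Algebra \textbf{216} (2012), 2614--2628.

\bibitem[St]{St} R.~Steinberg, \emph{On a theorem of Pittie}, Topology \textbf{14} (1975), 173--177.

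\bibitem[Ti]{Ti} J.~Tits, \emph{Repr\'esentations lin\'eaires irr\'eductibles d'un groupe r\'eductif sur un corps quelconque}, J. Reine Angew. Math. \textbf{247} (1971), 196--220.

\bibitem[Za]{Za} K.~Zainoulline, \emph{Twisted gamma filtration of a linear algebraic group}, Compos. Math. \textbf{148} (2012), 1645--1654.

\end{thebibliography}

\end{document}
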